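# Improper Gaussian signaling achieves the capacity of weak interference channels at low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gains of improper signaling are usually measured against other suboptimal schemes. This paper proves matching converses. For $K$-user Gaussian interference channels whose cross gains satisfy an explicit norm condition, we show that below a positive power threshold the weighted sum capacity is attained exactly by Gaussian block inputs, with interference treated as noise. For every $K\ge3$, there is an open set of channels on which i.i.d. maximally improper signals achieve the sum capacity, while proper Gaussian codebooks fall short even with rate splitting and time sharing. For every weak Z-interference channel at low power, we determine the arc of the capacity boundary that joins the sum-capacity corner to time division. The proof interpolates between Gaussian observations at second order and tracks a truncated posterior covariance.

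## I. Introduction

Improper Gaussian signals enlarge the achievable rate regions of many interference networks [1]–[4]. For the Z-interference channel (Z-IC), Lameiro, Santamaría and Schreier [1] found the Pareto boundary of these signals when interference is treated as noise (TIN). Such results compare one achievable scheme with another. They leave open whether an optimal code has any use for impropriety.

There are two reasons for doubt. With two users and TIN, proper signals with coded time sharing reproduce the whole gain [5]. Moreover, Gaussian inputs can themselves be suboptimal [6], [7].

The available converses do not settle the matter. The noisy-interference theorems [8]–[10] and their recent extension [11] certify proper signals of constant power. The one exact result known to us that calls for improper signals is a phase-alignment example with cross gains of unit modulus [2].

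We obtain the following results.

- Under an explicit condition on the magnitudes of the gains, Gaussian block inputs with TIN achieve the weighted sum capacity at low power, for all channel phases. The condition extends past the point at which the Gaussian optimization stops being concave.
- We give a finite-dimensional test under which the optimal inputs are i.i.d. For every $K\ge3$, it yields an open set of channels on which maximally improper signaling achieves capacity and proper signaling does not.
- For every weak Z-IC at low power, we determine an arc of the capacity boundary. Under an explicit condition on the powers, it contains an improper point of the Pareto boundary of [1].

These statements are exact equalities for all powers below a threshold that does not depend on the block length. We do not evaluate this threshold, and we do not determine the whole capacity region.

Section II sets up the model, Section III states the results, and Section IV gives examples and a comparison with earlier work. Section V concludes. The proofs are in the appendices.

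## II. System model

### A. Preliminaries

A zero-mean complex variable $s$ has variance $p=\mathbb E|s|^2$ and complementary variance $\tilde p=\mathbb E s^2$. It is *proper* if $\tilde p=0$ and *maximally improper* if $|\tilde p|=p$.

We identify $s\in\mathbb C^n$ with $\sqrt2(\operatorname{Re}s,\operatorname{Im}s)\in\mathbb R^m$, where $m=2n$. Multiplication by $h\in\mathbb C$ becomes a real matrix $[h]$, and $J=[\jmath]$. We write $\langle B,B'\rangle=\operatorname{tr}(B^TB')$, $|\cdot|$ for the Euclidean and Frobenius norms, and $\|\cdot\|$ for the spectral norm. Scalar functions act on symmetric matrices through their eigenvalues. Logarithms are natural.

### B. System description

The channel is
$$y_i=s_i+\sum_{j\ne i}h_{ij}s_j+z_i,\qquad i=1,\dots,K,$$
with proper Gaussian noise of unit variance and power budgets $P_j>0$. Put $h_{ii}=0$ and
$$a_{ij}=|h_{ij}|^2,\qquad A=(a_{ij}),\qquad \bar a=\max a_{ij}<1,\qquad \bar P=\max_jP_j.$$
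For weights $w_i>0$, let $W=\operatorname{diag}(w_i)$, and let $C_w$ be the maximum of $\sum_iw_iR_i$ over the capacity region.

In real form, $Y_i=X_i+U_i+Z$, where $U_i=\sum_j[h_{ij}]X_j$ and $Z\sim\mathcal N(0,I_m)$. Gaussian blocks with covariances $Q_j$, where $\operatorname{tr}Q_j\le mP_j$, achieve with TIN the weighted rate
$$F_n(Q)=\frac1m\sum_iw_i\log\frac{\det(I+Q_i+N_i)}{\det(I+N_i)},\qquad N_i=\sum_j[h_{ij}]Q_j[h_{ij}]^T. \tag{1}$$
This family includes time sharing with power control. For i.i.d. inputs with variances $P_j$ and complementary variances $\tilde p_j$, the rates are
$$R_i(\tilde p)=\frac12\log\frac{(1+P_i+\sum_ja_{ij}P_j)^2-|\tilde p_i+\sum_jh_{ij}^2\tilde p_j|^2}{(1+\sum_ja_{ij}P_j)^2-|\sum_jh_{ij}^2\tilde p_j|^2}. \tag{2}$$

## III. Weighted sum capacity at low SNR

We first reduce the converse to an inequality between relative entropies.

**Definition 1.** Inputs $X_j$ with *reference covariances* $Q_j$ are *$\tau$-admissible* if they are independent, have zero mean, take finitely many values, and satisfy $0\preceq Q_j\preceq\operatorname{Cov}X_j$ and $\|Q_j\|\le\tau$. The reference covariance of $U_i$ is $N_i$. We set
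$$\delta_i=\mathrm{KL}\big(Y_i\,\|\,\mathcal N(0,I+Q_i+N_i)\big)-\mathrm{KL}\big(U_i+Z\,\|\,\mathcal N(0,I+N_i)\big).$$

**Lemma 1.** Let $0<\tau_0\le1$ and $c^{-1}=2(K+\sum_iw_i/\min_iw_i)$. Suppose that $\sum_iw_i\delta_i\ge0$ for all $\tau_0$-admissible inputs of every length. If $\bar P\le c\tau_0$, then
$$C_w=\sup\{F_n(Q):\ n\ge1,\ Q_j\succeq0,\ \operatorname{tr}Q_j=mP_j,\ \|Q_j\|\le2\bar P/c\}. \tag{3}$$

*Proof.* See Appendix A.

To bound $\delta_i$, we embed its two terms in a family of relative entropies. Let $V$ be a zero-mean, finitely valued vector with reference covariance $Q$. Put $\tilde V=V+\jmath g$, where $g\sim\mathcal N(0,Q)$ is independent of $V$. A *level* is a matrix $\Omega\succeq0$ with $\|Q\|\|\Omega\|\le1/2$. Define
$$f(\Omega,\xi)=\mathbb E\exp\big(\tilde V^T\xi-\tfrac12\tilde V^T\Omega\tilde V\big).$$
This function is positive and is a probability density with respect to $\mathcal N(0,\Omega)$ (Appendix B). The *observation* $\xi$ at level $\Omega$ is drawn from this density. Set
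$$D(\Omega)=\mathbb E\log f(\Omega,\xi),\qquad v=\nabla_\xi\log f,\qquad G=\nabla_\xi^2\log f.$$
Up to a linear change of coordinates, $v$ and $G$ are the deviations of the posterior mean and covariance of $V$ from their Gaussian counterparts.

For a symmetric matrix $B$ and a threshold $\theta>0$, let
$$B^\flat=\min(B,\theta),\qquad B^\sharp=B-B^\flat\succeq0,$$
$$\mathcal H(B)=|B^\flat|^2+2\theta\operatorname{tr}B^\sharp=2\langle B^\flat,B\rangle-|B^\flat|^2.$$
This is a one-sided Huber function. At the levels $\Omega=tI$ we use three profiles:
$$d_V(t)=D(tI),\qquad \nu_V(t)=\mathbb E|v|^2,\qquad \varphi_V(t)=\mathbb E\,\mathcal H(G)+2\theta\nu_V(t).$$

**Lemma 2.** The following properties hold.

(a) $G\succeq-2\|Q\|I$, and $D((I+Q)^{-1})=\mathrm{KL}(V+Z\,\|\,\mathcal N(0,I+Q))$.

(b) Along a segment of levels with symmetric direction $\Delta$, which may be indefinite,
$$D'=\tfrac12\mathbb E\,v^T\Delta v,\qquad D''=\tfrac12\mathbb E\operatorname{tr}(\Delta G\Delta G).$$
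In particular, $D$ is nondecreasing in $\Omega$.

(c) Observations at increasing levels can be coupled as a Markov chain in which, for $\Omega\preceq\Omega'$,
$$v=\mathbb E[v'|\xi],\qquad G=\mathbb E[G'|\xi]+\operatorname{Cov}(v'|\xi).$$
Also $\mathbb Ev=0$ and $\mathbb E[G+vv^T]=\operatorname{Cov}V-Q$.

(d) The vector $LV$, with reference $LQL^T$ and at level $\Omega$, has the quantities $D$, $Lv$ and $LGL^T$, where $D,v,G$ are those of $V$ at level $L^T\Omega L$.

(e) Let $V$ have two independent blocks, and let $Q$ be block diagonal. At block-diagonal levels, $D$ is additive, and $v$ and $G$ split into the quantities of the two blocks. If the top level of a chain is block diagonal, then the first blocks of the observations at all block-diagonal levels of the chain are independent of the second blocks.

(f) For levels $sI\preceq tI$ in a chain, $\mathbb E|G_t^\flat-G_s^\flat|^2\le\varphi_V(t)-\varphi_V(s)$. Both $\nu_V$ and $\varphi_V$ are nondecreasing.

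*Proof.* See Appendix B.

From now on the inputs are $\tau$-admissible. We use $\theta=\tau^{1/3}$ for the inputs $X_j$ and $\theta=\tau^{2/3}$ for the interference vectors $U_i$. The symbol $o(1)$ denotes a nonnegative quantity that vanishes as $\tau\to0$. Its rate may depend on $K$ and on fixed scalar parameters, but **not on the block length, the input distributions or the channel phases**.

The next lemma is the key step. It bounds the benefit that one receiver can draw from non-Gaussian interference.

**Lemma 3.** Let $(X,U)=(X_i,U_i)$ and $\Omega(x,y,z)=\begin{pmatrix}xI&zI\\zI&yI\end{pmatrix}$. Fix $0\le x_0<\mu<\mu'\le1$, and put $\alpha=\mu-x_0$ and $\Omega_t=\Omega(x_0+\alpha t,\mu,\mu t)$. Let $x(t),y(t)\ge0$ be continuous on $[0,1]$, with $\Omega(x(t),y(t),0)\preceq\Omega_t$. Then
$$\begin{aligned}\delta_i\ge{}&d_U(\mu)-d_U(1)+(1-o(1))\Big[\frac\alpha2\nu_X(x_0)+\frac{\alpha^2}2\int_0^1(1-t)\varphi_X(x(t))\,dt\Big]\\&-\frac{\mu^4}{2\alpha^2}\int_0^1(1-t)\big[\varphi_U(\mu')-\varphi_U(y(t))\big]dt-o(1)\big[\varphi_U(\mu')+\nu_U(\mu')\big].\end{aligned}$$

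*Proof.* See Appendix C.

The profiles of the interference are in turn controlled by those of the interferers.

**Lemma 4.** Fix $x_0>\bar a$, and write $\nu_j=\nu_{X_j}(x_0)$ and $\varphi_j=\varphi_{X_j}(x_0)$. Then
$$\nu_{U_i}(1)\le K\sum_j\nu_j,\qquad \varphi_{U_i}(1)\le\Big(\sum_ja_{ij}\sqrt{\varphi_j}\Big)^2+o(1)\sum_j(\varphi_j+\nu_j).$$

*Proof.* See Appendix D.

These lemmas give the main converse.

**Theorem 1.** Suppose that
$$\|W^{1/2}AW^{-1/2}\|<(1-\bar a)^2\sqrt{1-\bar a^2}. \tag{4}$$
Then there is $P_0>0$ such that (3) holds whenever $\bar P\le P_0$. That is, Gaussian block inputs with TIN achieve $C_w$. The threshold $P_0$ is independent of the phases and is locally uniform in $A$.

*Proof.* See Appendix E.

We next remove the supremum over block lengths. With $\tilde A=(h_{ij}^2)$, define
$$M=W+WA+A^TW,\qquad \tilde M=W+W\tilde A+\tilde A^\dagger W.$$

**Theorem 2.** Assume (4) and let $p\in(0,\infty)^K$. Suppose that $q\in\mathbb C^K$ and $\Lambda=\operatorname{diag}(\lambda_j)\succeq0$ satisfy
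$$|q_j|\le p_j,\qquad \lambda_j(p_j-|q_j|)=0,\qquad M-\Lambda\succ0,$$
$$\tilde M+\Lambda\succeq0,\qquad \ker(\tilde M+\Lambda)=\mathbb Cq,$$
and that $\Lambda\ne0$ unless $q=0$. Then there are a neighborhood of $(h,p)$ and an $\varepsilon_0>0$ with the following property. For every $(h',p')$ in the neighborhood and every $0<\varepsilon\le\varepsilon_0$, the channel $h'$ with budgets $P=\varepsilon p'$ has
$$C_w=\max_{|\tilde p_j|\le P_j}\ \sum_iw_iR_i(\tilde p).$$
At the optimum, every user with $\lambda_j>0$ is maximally improper. If $q=0$, proper signals are optimal.

*Proof.* See Appendix F.

Finally, consider the Z-IC of [1], where $K=2$, $h_{12}=\sqrt a$ and $h_{21}=0$. Here we can go beyond (4).

**Theorem 3.** For every $a\in(0,1)$ there is $P_0>0$ such that, for $P_1,P_2\le P_0$ and $1\le\beta\le a^{-2}$,
$$C_{(\beta,1)}=\max\ \lambda\Big[\beta\log\Big(1+\frac{P_1/\lambda}{1+ab_1}\Big)+\log(1+b_1)\Big]+(1-\lambda)\log(1+b_2). \tag{5}$$
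The maximum is over $0<\lambda\le1$ and $b_1,b_2\ge0$ with $\lambda b_1+(1-\lambda)b_2=P_2$. The optimum has $\lambda=1$ at $\beta=1$, and it is time division ($b_1=0$) at $\beta=a^{-2}$.

Let $\psi(x)=\log(1+x)-x/(1+x)$. If $\psi(2P_1)\le a^2\psi(2P_2)$, then for some $\beta$ in this range (5) is achieved by i.i.d. Gaussian inputs with user 1 maximally improper.

*Proof.* See Appendix G.

## IV. Discussion and examples

### A. Optimal strategies

*1) Improper signaling is needed to achieve capacity.* Let $K\ge3$ and $w_i=1$, and let $|h_{ij}|^2=a$ for all $i\ne j$, where
$$\tfrac12<(K-1)a<(1-a)^2\sqrt{1-a^2}. \tag{6}$$
The right inequality is (4). The range is nonempty for every $K\ge3$, because its right side exceeds $0.54$ when $a\le1/4$. It contains $(0.25,0.26]$ for $K=3$ and $(1/6,0.2]$ for $K=4$. As $K$ grows, the allowed total gain $(K-1)a$ fills the interval $(1/2,1)$.

**Corollary 1.** Under (6), with equal and sufficiently small budgets $P$, the sum capacity is
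$$\frac K2\log(1+2P)\quad\text{if } h_{ij}=\jmath\sqrt a,\qquad\qquad K\log\Big(1+\frac P{1+(K-1)aP}\Big)\quad\text{if } h_{ij}=\sqrt a .$$
On an open set of channels around the first one, independent of $P$, i.i.d. maximally improper signaling achieves the sum capacity. On that set, every scheme whose rates depend only on the magnitudes $|h_{ij}|$ is strictly suboptimal.

*Proof.* In the first case, take $p=q=\mathbf 1$ and $\Lambda=(2(K-1)a-1)I\succ0$. Then
$$\tilde M+\Lambda=2a(KI-\mathbf 1\mathbf 1^T),\qquad M-\Lambda=2(1-Ka)I+2a\mathbf 1\mathbf 1^T.$$
Since (6) implies $Ka<1$, Theorem 2 applies. A maximally improper user has rate at most $\frac12\log(1+2P)$. Real inputs attain this rate, because all interference is then imaginary.

In the second case, $\tilde M=M\succ0$, so Theorem 2 applies with $q=0$.

The two capacities differ by $K((K-1)a-\frac12)P^2+O(P^3)$. By Theorem 2 and (2), a gap of order $P^2$ persists between the channels $(h_{ij})$ and $(|h_{ij}|)$ for all $h$ near the first case. A rate that depends only on the magnitudes is achievable on both, so it cannot exceed the smaller capacity. ∎

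The last statement of the corollary covers Han–Kobayashi-type schemes with independent proper Gaussian codebooks, with any rate splitting, joint decoding and time sharing. The two-user equivalence found in [5] therefore fails for $K\ge3$ at the level of capacity.

*2) Wideband slope.* The two channels of Corollary 1 have sum wideband slopes $K$ and $K/(\frac12+(K-1)a)$. Within (6), the phases alone can thus change the slope by a factor arbitrarily close to $3/2$ when $K$ is large.

### B. Properties of the Z-IC boundary

Theorem 3 gives the exact slope of the capacity region at the sum-capacity corner. The corner maximizes $\beta R_1+R_2$, for $\beta\ge1$, precisely as long as $\lambda=1$ is optimal in (5), and this ends before $\beta$ reaches $a^{-2}$. Past that point, user 1 leaves part of the signal space empty. When it leaves exactly half, the two slots can be taken to be the real and imaginary axes. The resulting point of the Pareto boundary of [1] cannot be improved by any code.

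### C. Relationship to previous work

Shen and Høst-Madsen [12] showed that improper signaling raises the achievable wideband slope. Theorem 2 supplies a converse for this kind of signaling, and the converse is exact at positive power.

For the weak Z-IC, the two corner points are known [13], [14], and outer bounds constrain the boundary near them [15]. The scheme in (5) is the part of Costa's noiseberg construction [16] that uses no superposition. Our contribution is its optimality.

The closest converse technique is that of Tan and Jafar [11]. They connect two entropies by a path of jointly normalized Gaussian observations and bound its increments. Our levels express the same normalization. Their theorem concerns two users and certifies constant-power inputs. To certify an optimum that breaks this symmetry, we use second derivatives and the independence of the users' truncated posterior covariances.

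The derivative formulas of Lemma 2 are versions of those in [17]–[19]. The martingale coupling is familiar from stochastic localization [20].

## V. Conclusion

At low power and under (4), Gaussian signaling with TIN is exactly optimal, and on open sets of channels with at least three users the optimal signals are maximally improper. For the Z-IC, the same method determines a boundary arc for every weak cross gain. Extending these converses to moderate SNR, and finding the full capacity region of the Z-IC, remain open.

## Appendix A. Proof of Lemma 1

Only the converse needs proof. By Fano's inequality, it suffices to bound $\frac1n\sum_iw_iI(X_i;Y_i)$ for the inputs induced by a code. We may subtract their means.

Put $\tau=\bar P/c\le\tau_0$ and
$$Q_j=\min(\operatorname{Cov}X_j,\tau),\qquad E_j=\operatorname{Cov}X_j-Q_j\succeq0.$$
Write each entropy in $I(X_i;Y_i)=h(Y_i)-h(U_i+Z)$ as a Gaussian cross-entropy minus a relative entropy. This gives
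$$\frac1n\sum_iw_iI(X_i;Y_i)=F_n(Q)+\sum_j\langle\nabla_jF_n(Q),E_j\rangle-\frac1n\sum_iw_i\delta_i.$$
The last term can be dropped by hypothesis. Interference contributes negative semidefinite terms to the gradient, so $\nabla_jF_n\preceq\frac{w_j}m(I+Q_j)^{-1}$. Since $Q_j=\tau I$ on the range of $E_j$,
$$\langle\nabla_jF_n,E_j\rangle\le\frac{w_je_j}{1+\tau},\qquad e_j:=P_j-\frac{\operatorname{tr}Q_j}m\ \ge\ \frac{\operatorname{tr}E_j}m.$$

Let $Q_j'=Q_j+e_jI$, which is feasible in (3). On the segment from $Q$ to $Q'$ we have
$$\tfrac1m\operatorname{tr}(I+Q_i+N_i)^{-1}\ge1-K\bar P,\qquad \tfrac1m\operatorname{tr}\big[(I+N_i)^{-1}-(I+Q_i+N_i)^{-1}\big]\le\bar P.$$
Therefore
$$F_n(Q')-F_n(Q)\ge\sum_je_j\Big[w_j(1-K\bar P)-\bar P\sum_iw_i\Big]\ge\Big(1-\frac\tau2\Big)\sum_jw_je_j\ge\sum_j\frac{w_je_j}{1+\tau}.$$
The weighted mutual information is thus at most $F_n(Q')$. ∎

## Appendix B. Proof of Lemma 2

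Put $B=(I-Q\Omega)^{-1}$. Integrating over $g$ gives
$$f=(\det B)^{1/2}e^{-\xi^TBQ\xi/2}\ \mathbb E\exp\big(\xi^TBV-\tfrac12V^T\Omega BV\big)>0.$$
The last factor is log-convex in $\xi$, so $G\succeq-BQ\succeq-2\|Q\|I$. For $\Omega=(I+Q)^{-1}$ and $\xi=\Omega y$, the display is the ratio of the densities of $V+Z$ and $\mathcal N(0,I+Q)$ at $y$. This proves (a).

The display also shows that $f$ grows at most exponentially, that $v$ grows at most linearly, and that $G$ is bounded. This justifies the differentiations below.

If $\zeta\sim\mathcal N(0,\Omega'-\Omega)$, the definition gives $f(\Omega,\xi)=\mathbb Ef(\Omega',\xi+\zeta)$. The same identity holds for $\nabla f$ and $\nabla^2f$. As $f(0,0)=1$, the function $f$ is a density.

Given increasing levels, take a Gaussian chain with independent increments and these covariances, and tilt its law by $f$ at the top level. The result is a Markov chain with the required marginals. In it, $v=\nabla f/f$ and $G+vv^T=\nabla^2f/f$ are martingales. At level $0$ they equal $0$ and $\operatorname{Cov}V-Q$. This proves (c).

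Part (d) follows from $f_{LV}(\Omega,\xi)=f_V(L^T\Omega L,L^T\xi)$. In (e), both $f$ and the untilted law of the observations at the block-diagonal levels factorize.

For (b), let $\mathbb E_0$ denote expectation under $\mathcal N(0,\Omega)$, and put $\mathcal A=\partial_\Delta+\frac12\langle\Delta,\nabla_\xi^2\rangle$. Gaussian interpolation gives $\partial_\Delta\mathbb E_0\Phi=\mathbb E_0\mathcal A\Phi$. Since $\mathcal Af=0$ and $\mathcal A\nabla f=0$, the chain rule yields
$$\mathcal A(f\log f)=\tfrac12f\,v^T\Delta v,\qquad \mathcal A(f\,v^T\Delta v)=f\operatorname{tr}(\Delta G\Delta G).$$
Now use $D=\mathbb E_0f\log f$.

For (f), any symmetric $T\preceq\theta I$ satisfies
$$\mathcal H(G)-2\langle T,G\rangle+|T|^2=|G^\flat-T|^2+2\langle\theta I-T,G^\sharp\rangle\ge|G^\flat-T|^2. \tag{7}$$
Take $G=G_t$ and $T=G_s^\flat$. By (c), $\nu_V(t)-\nu_V(s)=\mathbb E\operatorname{tr}\operatorname{Cov}(v_t|\xi_s)\ge0$, and
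$$\mathbb E\langle T,G_t\rangle\ge\mathbb E\langle T,G_s\rangle-\theta[\nu_V(t)-\nu_V(s)].$$
Taking expectations in (7) proves (f). ∎

## Appendix C. Proof of Lemma 3

Let $V=(X,U)$, $\sigma=2K\tau$ and $\mathcal R=\varphi_U(\mu')+\nu_U(\mu')$. By Lemma 2(a), all the Hessians below are at least $-\sigma I$. By Lemma 2(a), (b) and (d), for small $\tau$,
$$\delta_i\ge D(\Omega_1)-d_U(1). \tag{8}$$

Fix $t$ and couple the observations $\xi^-,\xi,\xi^+$ at the three levels
$$\Omega(x(t),y(t),0)\ \preceq\ \Omega_t\ \preceq\ \Omega\Big(\mu+\frac{\mu^2}{\mu'-\mu},\,\mu',\,0\Big).$$
Superscripts $\pm$ refer to the outer levels, where $G^\pm=\operatorname{diag}(G_X^\pm,G_U^\pm)$. Let $\mathcal F$ be the $\sigma$-field generated by $(\xi^-,\xi)$. At the middle level, write $v=(v_1,v_2)$ and $b(t)=\mathbb E|v_1|^2$.

*Step 1: a pointwise bound.* By Lemma 2(c),
$$G=\begin{pmatrix}G_1&C\\C^T&\hat G+\Psi\end{pmatrix},\qquad \hat G=\mathbb E[G_U^+|\mathcal F],\qquad \Psi=\operatorname{Cov}(v_U^+|\mathcal F),$$
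and $\mathbb E\operatorname{tr}\Psi\le\mathcal R$. Put $\Gamma=G_1+\sigma I$. Since $G_X^+\succeq-\sigma I$, the same formula shows that $\begin{pmatrix}\Gamma&C\\C^T&\Psi\end{pmatrix}\succeq0$. Hence $C=\Gamma^{1/2}e$ for a matrix $e$ with $e^Te\preceq\Psi$.

Let $\Xi=e\Gamma^{1/2}+\Gamma^{1/2}e^T$. Since $\Gamma$ commutes with $G_1$,
$$\langle G_1,\Xi\rangle=2\langle G_1,C\rangle,\qquad |\Xi|^2=2\operatorname{tr}C^2+2\langle\Gamma,e^Te\rangle.$$
For the direction $\Delta=\Omega(\alpha,0,\mu)$ of the path, this gives
$$\begin{aligned}\operatorname{tr}(\Delta G\Delta G)&=\alpha^2|G_1|^2+4\alpha\mu\langle G_1,C\rangle+2\mu^2\operatorname{tr}C^2+2\mu^2\langle G_1,\hat G+\Psi\rangle\\&\ge|\alpha G_1+\mu\Xi|^2+2\mu^2\langle G_1,\hat G\rangle-2\sigma\operatorname{tr}\Psi.\end{aligned}$$

Put $\rho=\tau^{-1/6}$. For symmetric $\tilde B$,
$$2|\langle\tilde B,\Xi\rangle|\le4|\tilde B\Gamma^{1/2}||e|\le2\alpha\rho\langle\tilde B^2,\Gamma\rangle+\frac{2\operatorname{tr}\Psi}{\alpha\rho}.$$
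Combining this with $|Y|^2\ge2\langle\tilde B,Y\rangle-|\tilde B|^2$, we get
$$|\alpha G_1+\mu\Xi|^2\ge2\alpha\langle\tilde B-\rho\tilde B^2,G_1\rangle-(1+2\alpha\rho\sigma)|\tilde B|^2-\frac{2\operatorname{tr}\Psi}{\alpha\rho}.$$
If $B$ is symmetric with $\|B\|=O(\tau^{1/3})$, then $\rho\|B\|=o(1)$. We can then solve $\tilde B-\rho\tilde B^2=B$ eigenvalue by eigenvalue, with $|\tilde B|\le(1+o(1))|B|$. For every such $B$, therefore,
$$\operatorname{tr}(\Delta G\Delta G)\ge2\langle\alpha B+\mu^2\hat G,G_1\rangle-(1+o(1))|B|^2-o(1)\operatorname{tr}\Psi. \tag{9}$$

*Step 2: the choice of $B$.* Put $T=(G_X^-)^\flat$, $T^\pm=(G_U^\pm)^\flat$ and $\phi=\varphi_X(x(t))$. These three matrices have spectral norm at most $\tau^{1/3}$ for small $\tau$. Choose
$$B=\alpha T-\frac{\mu^2}\alpha\,\mathbb E[T^+-T^-|\mathcal F].$$
Then
$$\alpha B+\mu^2\hat G=\alpha^2T+\mu^2T^-+\mu^2\,\mathbb E[(G_U^+)^\sharp|\mathcal F].$$

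The last matrix is positive semidefinite, with expected trace at most $\mathcal R/(2\tau^{2/3})$. As $G_1\succeq-\sigma I$, it contributes at least $-o(1)\mathcal R$ to the expectation of (9).

The first two matrices are functions of $\xi^-$, and $\mathbb E[G_1|\xi^-]=G_X^--\operatorname{Cov}(v_1|\xi^-)$. Against them, we may thus replace $G_1$ by $G_X^-$ at a cost $o(1)b(t)$.

By Jensen's inequality,
$$\mathbb E|B|^2\le\mathbb E\Big|\alpha T-\frac{\mu^2}\alpha(T^+-T^-)\Big|^2=O(\phi+\mathcal R).$$
Expanding this square in (9) yields
$$\begin{aligned}\mathbb E\operatorname{tr}(\Delta G\Delta G)\ge{}&\alpha^2\,\mathbb E\mathcal H(G_X^-)-\frac{\mu^4}{\alpha^2}\mathbb E|T^+-T^-|^2\\&+2\mu^2\,\mathbb E\langle T^-,(G_X^-)^\sharp\rangle+2\mu^2\,\mathbb E\langle T,T^+\rangle-o(1)(\phi+\mathcal R+b(t)).\end{aligned}$$
We bound the four expectations in turn.

1. Since $\nu_X(x(t))\le b(t)$, we have $\mathbb E\mathcal H(G_X^-)\ge\phi-o(1)b(t)$.
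2. By Lemma 2(f), $\mathbb E|T^+-T^-|^2\le\varphi_U(\mu')-\varphi_U(y(t))$.
3. Since $T^-\succeq-\sigma I$, the third expectation is at least $-\sigma\phi/(2\tau^{1/3})=-o(1)\phi$.
4. By Lemma 2(e), $T$ and $T^+$ are independent, so the fourth expectation equals $\langle\mathbb ET,\mathbb ET^+\rangle$.

To bound the last inner product, note that Lemma 2(c) and admissibility give
$$\mathbb ET\succeq-\mathbb E\big[v_X^-(v_X^-)^T+(G_X^-)^\sharp\big].$$
The negative part of $\mathbb ET$ thus has trace at most $\phi/(2\tau^{1/3})$. Its spectral norm is at most $\sigma$, so its squared Frobenius norm is $o(1)\phi$. Also $|\mathbb ET|^2\le\phi$. The same statements hold for $\mathbb ET^+$, with $\mathcal R$ and $\tau^{2/3}$ in place of $\phi$ and $\tau^{1/3}$. Hence $\langle\mathbb ET,\mathbb ET^+\rangle\ge-o(1)(\phi+\mathcal R)$.

*Step 3: integration.* Let $k(t)=D(\Omega_t)-d_U(\mu)$. We have shown that
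$$2k''(t)\ge(1-o(1))\alpha^2\varphi_X(x(t))-\frac{\mu^4}{\alpha^2}\big[\varphi_U(\mu')-\varphi_U(y(t))\big]-o(1)(\mathcal R+b(t)).$$
By Lemma 2(b), (c) and (e), $k(0)=d_X(x_0)\ge0$ and $k'(0)=\frac\alpha2\nu_X(x_0)$. Moreover, $\mathbb E|v_2|^2\le\mathcal R$, so
$$2k'(t)=\alpha b(t)+2\mu\,\mathbb E\langle v_1,v_2\rangle\ge\frac\alpha2b(t)-\frac2\alpha\mathcal R.$$
It follows that $\int_0^1b\le4k(1)/\alpha+4\mathcal R/\alpha^2$.

Insert these bounds in $k(1)=k(0)+k'(0)+\int_0^1(1-t)k''(t)\,dt$. Move the term $o(1)k(1)$ to the left and divide by $1+o(1)$. Together with (8), this proves the lemma. ∎

## Appendix D. Proof of Lemma 4

Let $V=(X_j)_{j\ne i}$ and $L=([h_{ij}])_{j\ne i}$, and observe $V$ at level $L^TL$. By Lemma 2(d), the quantities of $U=U_i$ at level $I$ are
$$v_U=\sum_j[h_{ij}]v_j,\qquad G_U=\sum_{j,k}[h_{ij}]G_{jk}[h_{ik}]^T.$$

The $j$th diagonal block of $L^TL$ is $a_{ij}I$, with $a_{ij}<x_0$. Hence $L^TL$ lies below a level that equals $x_0I$ on block $j$ and a fixed multiple of $I$ on the other blocks. Apply Lemma 2(c) and (e) with this upper level, and let $\sigma=2K\tau$. As in Step 1 of Appendix C, we obtain
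$$G_{jj}=\mathbb E[G_j^+|\xi]+\Psi_j,\qquad \begin{pmatrix}\Psi_j&G_{jk}\\G_{kj}&G_{kk}+\sigma I\end{pmatrix}\succeq0\quad(k\ne j), \tag{10}$$
with $\mathbb E|v_j|^2+\mathbb E\operatorname{tr}\Psi_j=\nu_j$. The bound on $\nu_U(1)$ follows by Cauchy–Schwarz.

Put $\eta_j=\mathcal H(G_{jj})$, with threshold $\tau^{1/3}$. Applying (7) to $G_j^+$ with $T=G_{jj}^\flat$ gives $\mathbb E\eta_j\le\varphi_j$.

Now let $T=G_U^\flat$, so that $\|T\|\le\tau^{2/3}$. The diagonal terms satisfy
$$\langle T,[h_{ij}]G_{jj}[h_{ij}]^T\rangle\le a_{ij}\big(|T||G_{jj}^\flat|+\tau^{2/3}\operatorname{tr}G_{jj}^\sharp\big)\le a_{ij}|T|\sqrt{\eta_j}+o(1)\eta_j.$$
For $j\ne k$, put $B=[h_{ij}]^TT[h_{ik}]$ and $\rho=\tau^{-1/6}$. By (10) and $G_{kk}+\sigma I\preceq2\tau^{1/3}I+G_{kk}^\sharp$,
$$2\langle B,G_{jk}\rangle\le\rho^{-1}\operatorname{tr}\Psi_j+\rho\big(2\tau^{1/3}|T|^2+\tau^{4/3}\operatorname{tr}G_{kk}^\sharp\big)\le o(1)\big(\operatorname{tr}\Psi_j+|T|^2+\eta_k\big).$$
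Substitute these bounds in $\mathcal H(G_U)=2\langle T,G_U\rangle-|T|^2$ and maximize over $|T|$. The result is
$$\mathcal H(G_U)\le\Big(\sum_ja_{ij}\sqrt{\eta_j}\Big)^2+o(1)\sum_j(\eta_j+\operatorname{tr}\Psi_j).$$
Take expectations, use Minkowski's inequality, and add $2\tau^{2/3}\nu_U(1)$. ∎

## Appendix E. Proof of Theorem 1

Apply Lemma 3 with $\bar a<x_0<\mu<\mu'=1$ and
$$x(t)=x_0+\alpha t-\mu t^2,\qquad y(t)=0.$$
Then $x(t)\ge0$ on $[0,1]$, and $\Omega_t-\Omega(x(t),0,0)=\mu\,\Omega(t^2,1,t)\succeq0$. Also $x(t)\ge x_0$ for $t\le\alpha/\mu$.

Since $d_U(1)-d_U(\mu)\le\frac{1-\mu}2\nu_U(1)$, Lemmas 2(f), 3 and 4 give
$$\begin{aligned}\delta_i\ge{}&\frac\alpha2\nu_i-\frac{K(1-\mu)}2\sum_j\nu_j+\frac{\alpha^2}4\Big(1-\frac{x_0^2}{\mu^2}\Big)\varphi_i\\&-\frac{\mu^4}{4\alpha^2}\Big(\sum_ja_{ij}\sqrt{\varphi_j}\Big)^2-o(1)\sum_j(\varphi_j+\nu_j).\end{aligned}$$
Multiply by $w_i$ and sum over $i$, using
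$$\sum_iw_i\Big(\sum_ja_{ij}\sqrt{\varphi_j}\Big)^2\le\|W^{1/2}AW^{-1/2}\|^2\sum_jw_j\varphi_j.$$
By (4), we can fix $x_0$ close to $\bar a$, and then $\mu$ close to $1$, so that
$$\sum_iw_i\delta_i\ge(c_1-o(1))\sum_j(\varphi_j+\nu_j)$$
for some $c_1>0$. The right side is nonnegative for all $\tau$ up to some $\tau_0>0$. The same choices work for all phases and all nearby $A$. Lemma 1 completes the proof. ∎

## Appendix F. Proof of Theorem 2

In this appendix, matrix inner products are divided by $m$, and $o(1)$ denotes a quantity that vanishes as $(h',p',\varepsilon)\to(h,p,0)$, uniformly in $n$. By Theorem 1, it suffices to bound $F_n(Q)$ for $Q$ feasible in (3).

For symmetric $Q$, put
$$\bar Q=JQJ^T,\qquad Q^c=\tfrac12(Q+\bar Q),\qquad \tilde Q=\tfrac12(Q-\bar Q).$$
The parts $Q^c$ and $\tilde Q$ lie in orthogonal subspaces, and
$$[h]Q[h]^T=|h|^2Q^c+[h^2]\tilde Q.$$
The matrices $\tilde Q$ form a complex Hilbert space in which the scalar $h$ acts as $[h]$.

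The Hessian of $\log\det(I+B)$ in direction $E$ is $-\operatorname{tr}[((I+B)^{-1}E)^2]$. Thus, on the set $\|Q_j\|=O(\varepsilon)$, the Hessian of $F_n$ in direction $E=(E_j)$ is
$$-M[E^c]-\tilde M[\tilde E]+o(1)|E|^2, \tag{11}$$
where brackets denote the Hermitian forms on $K$-tuples of matrices.

*The i.i.d. candidate.* Suppose first that $q\ne0$, and let $\tilde p^*$ maximize $\sum_iw_iR_i(\tilde p)$. On the polydisc $|u_j|\le p_j$,
$$u^\dagger\tilde Mu=u^\dagger(\tilde M+\Lambda)u-\sum_j\lambda_j|u_j|^2$$
is minimized exactly at the points $e^{\jmath\omega}q$. The rates are invariant under a common phase, so we may assume that $\tilde p^*/\varepsilon\to q$.

By the Karush–Kuhn–Tucker conditions, the gradient in $\tilde p_j$ at $\tilde p^*$ is $\lambda_j^*\tilde p_j^*$, where $\lambda_j^*\ge0$ and $\lambda_j^*(P_j-|\tilde p_j^*|)=0$. By (11), this gradient divided by $\varepsilon$ tends to $-(\tilde Mq)_j=\lambda_jq_j$. Hence $\lambda_j^*\to\lambda_j$ if $q_j\ne0$. If $q_j=0$, both multipliers are eventually zero. In particular, $|\tilde p_j^*|=P_j$ whenever $\lambda_j>0$.

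If $q=0$, then $\Lambda=0$. We take $\tilde p^*=0$, which is stationary by symmetry, and $\lambda_j^*=0$.

*Comparison with block inputs.* Let $S$ be symmetric, with $S^2=I$ and $SJ=-JS$, and put $Q_j^*=P_jI+[\tilde p_j^*]S$. Every such $S$ is conjugate to $\operatorname{diag}(I,-I)$ by an orthogonal matrix that commutes with $J$. Therefore $F_n(Q^*)=\sum_iw_iR_i(\tilde p^*)$, and $\nabla_jF_n(Q^*)$ equals $-\lambda_j^*\bar Q_j^*$ plus a multiple of $I$.

Let $E=Q-Q^*$, so that $\operatorname{tr}E_j=0$. We have $\lambda_j^*\langle Q_j^*,\bar Q_j^*\rangle=0$ and
$$\langle Q_j,\bar Q_j\rangle=\langle Q_j^*,\bar Q_j^*\rangle+2\langle\bar Q_j^*,E_j\rangle+|E_j^c|^2-|\tilde E_j|^2.$$
Taylor's formula and (11) now give
$$2[F_n(Q^*)-F_n(Q)]=\sum_j\lambda_j^*\langle Q_j,\bar Q_j\rangle+(M-\Lambda)[E^c]+(\tilde M+\Lambda)[\tilde E]+o(1)|E|^2. \tag{12}$$
The three main terms are nonnegative. If $q=0$, both forms are positive definite, and the proof is complete.

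Otherwise, choose $k$ with $\lambda_k>0$, and rotate the common phase so that $\tilde p_k^*=P_k$. Take $S=\operatorname{sign}\tilde Q_k$. On the kernel of $\tilde Q_k$, which is $J$-invariant, complete $S$ by any symmetric involution that anticommutes with $J$.

Let $B_\pm$ be the positive and negative parts of $\tilde Q_k$, and put $Y=Q_k^c-B_+-B_-$. Then $Q_k=Y+2B_+$ and $\bar Q_k=Y+2B_-$, so
$$\langle Q_k,\bar Q_k\rangle=|Y|^2+2\langle\bar Q_k,B_+\rangle+2\langle Q_k,B_-\rangle\ge|Y|^2.$$
Furthermore,
$$|\tilde E_k|=|B_++B_--P_kI|\le|Y|+|E_k^c|.$$
The first two terms of (12) thus control $|E^c|^2+|\tilde E_k|^2$. Since $q_k\ne0$, the form $(\tilde M+\Lambda)[\tilde E]+|\tilde E_k|^2$ is positive definite. The right side of (12) is therefore at least $(c_2-o(1))|E|^2$, with $c_2>0$ independent of $n$. Hence $F_n(Q)\le F_n(Q^*)$. ∎

## Appendix G. Proof of Theorem 3

*Step 1: the entropy inequality.* We show that $\delta_1+a^2\delta_2\ge0$ for small $\tau$. Since $\delta_2\ge0$, this gives $\beta\delta_1+\delta_2\ge0$ for all $\beta\le a^{-2}$.

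Let $d,\nu,\varphi$ be the profiles of $U_1=\sqrt aX_2$. For fixed $r\in(1,1/a)$ and small $\tau$, Lemma 2(a), (b) and (d) give $\delta_2\ge d(r)$.

We have $d'=\nu/2$ and $d''=\frac12\mathbb E|G|^2\ge\frac12\varphi-\theta\nu$. Thus $\hat d(y)=d(y)+2\theta\int_0^yd$ satisfies $\hat d''\ge\varphi/2$. Consequently,
$$\hat d(y)=\int(y-s)_+\,\pi(ds)+\frac14\int(y-s)_+^2\,d\varphi(s) \tag{13}$$
for a nonnegative measure $\pi$, where $d\varphi$ includes an atom $\varphi(0)$ at zero. On $[0,r]$ we have $0\le\hat d-d\le o(1)\hat d(r)$. Also, (13) gives $\varphi(1)+\nu(1)=O(\hat d(r))$.

For $0<\mu<\mu+\epsilon\le1$, apply Lemma 3 with $x_0=x(t)=0$, $y(t)=\mu(1-t)$ and $\mu'=\mu+\epsilon$. Dropping the terms in $X$, we get
$$-\delta_1\le\hat d(1)-\hat d(\mu)+\frac14\int_{[0,\mu+\epsilon]}\min(s,\mu)^2\,d\varphi(s)+o(1)\hat d(r). \tag{14}$$
This also holds for $\mu=0$, because $\delta_1\ge-d(1)$.

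We average (14) over a random $\mu$. Put $\mu_0=1/(1+a)$ and $\gamma_0=1-a^2$. Let $\mu$ take each of the values $\mu_0\pm\eta$ with probability $\gamma/2$, and the value $0$ otherwise. Take $\epsilon=\eta/2$. We claim that, for small $\eta>0$ and $\gamma$ slightly above $\gamma_0$, the following hold on $[0,1]$ with a uniform margin:
$$1-s-\mathbb E(\mu-s)_+<a(1-as), \tag{15}$$
$$(1-s)^2+\mathbb E\big[\min(s,\mu)^2\,\mathbf 1_{s\le\mu+\epsilon}-(\mu-s)_+^2\big]<(1-as)^2. \tag{16}$$

The bracket in (16) is at most $\mu(2s-\mu)\mathbf 1_{s\le\mu+\epsilon}$, and
$$(1-as)^2-(1-s)^2=\gamma_0\,s(2\mu_0-s).$$
For $\gamma=\gamma_0$, we therefore compare $s(2\mu_0-s)$ with the mean of $\mu(2s-\mu)\mathbf 1_{s\le\mu+\epsilon}$ over $\mu=\mu_0\pm\eta$. There are three cases.

- If both indicators equal one, then $s<\mu_0$, and the mean is $2\mu_0s-\mu_0^2-\eta^2<s(2\mu_0-s)$.
- If only one equals one, then $s=\mu_0+O(\eta)$. The mean is $\mu_0^2/2+O(\eta)$, whereas $s(2\mu_0-s)=\mu_0^2+O(\eta)$.
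- If neither equals one, the mean is zero, while $s(2\mu_0-s)>0$ because $\mu_0<s\le1<2\mu_0$.

So (16) holds with a margin, which survives a small increase of $\gamma$.

For (15), note that $1-s-a(1-as)=\gamma_0(\mu_0-s)$. When $s<\mu_0$, this is less than $\gamma(\mu_0-s)\le\mathbb E(\mu-s)_+$. When $s=\mu_0$, it is zero and $\mathbb E(\mu-s)_+>0$. When $s>\mu_0$, it is negative. This proves the claim.

Because of the margins, we can choose $r$ close to $1/a$ and $c_3>0$ so that the right sides of (15) and (16) may be replaced by $(1-c_3)a^2(r-s)$ and $(1-c_3)a^2(r-s)^2$. Integrating them against $\pi$ and $\frac14d\varphi$, we obtain from (13) and (14)
$$-\delta_1\le(1-c_3+o(1))\,a^2\hat d(r)\le a^2\delta_2$$
for small $\tau$. Lemma 1 now applies, uniformly in $1\le\beta\le a^{-2}$.

*Step 2: the Gaussian optimization.* Diagonalize $Q_2$ in (1) and apply Hadamard's inequality. This bounds $F_n$ by an average of
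$$\Phi(u,b)=\beta\log\Big(1+\frac u{1+ab}\Big)+\log(1+b)$$
over a law on $[0,\infty)^2$ with means at most $(P_1,P_2)$. Time sharing achieves such averages, so $C_{(\beta,1)}$ is their supremum.

The supremum is attained, because these laws form a weakly compact set and $\Phi$ grows logarithmically. It is concave, nondecreasing and unbounded in each budget. It therefore has a supergradient $(\ell_1,\ell_2)$ with positive entries. An optimal law meets both budgets with equality and is supported on the maximizers of $\Phi-\ell_1u-\ell_2b$.

The best $u$ for a given $b$ is $(\beta/\ell_1-1-ab)_+$. The resulting function of $b$ is continuously differentiable, with second derivative
$$-\frac1{(1+b)^2}+\frac{\beta a^2}{(1+ab)^2}\,\mathbf 1_{u>0}.$$
Where $u>0$, its sign changes at most once, from negative to positive. Where $u=0$, it is negative. There is thus at most one maximizer with $u>0$ and at most one with $u=0$. This proves (5) and shows that the optimal law is unique.

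By uniqueness and compactness, the optimal law is continuous in $\beta$. So is $\lambda=\mathbb E\min(u/P_1,1)$.

At $\beta=1$, the function $\Phi=\log(1+u+ab)+\log\frac{1+b}{1+ab}$ is concave, so $\lambda=1$.

At $\beta=a^{-2}$, the second derivative is positive wherever $u,b>0$, so $b_1=0$. Then $\lambda$ maximizes the strictly concave function
$$\lambda\beta\log\Big(1+\frac{P_1}\lambda\Big)+(1-\lambda)\log\Big(1+\frac{P_2}{1-\lambda}\Big).$$
Its derivative at $\lambda=1/2$ is $a^{-2}\psi(2P_1)-\psi(2P_2)$. Under the stated condition this is nonpositive, so $\lambda\le1/2$.

By continuity, some $\beta$ has $\lambda=1/2$. Assigning the two slots to the real and imaginary axes gives i.i.d. inputs with the same rates, in which user 1 is maximally improper. ∎
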